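# A short proof of the characterization of extremal minimal bipartite matching covered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A minimal bipartite matching covered graph with $n$ vertices and $m$ edges has at least $2(m-n+2)$ vertices of degree two. Mallik, Diwan and Kothari proved that equality holds exactly for the graphs formed from two copies of a tree without vertices of degree two by joining corresponding leaves. We give a short proof of both statements that assumes only Hall's theorem. The main step is to project the graph onto one of its subtrees. In the extremal case, every fibre of the projection has two vertices, and these pairs give the isomorphism between the two trees.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. A graph is *matching covered* if it is connected, has at least four vertices, and each of its edges lies in a perfect matching. A matching covered graph $G$ is *minimal* if $G-e$ is not matching covered for any edge $e$. We write $V$ for the vertex set of $G$, $n$ and $m$ for its numbers of vertices and edges, and $V_2$ for its set of vertices of degree two.

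A *Halin tree* is a tree with at least two vertices and no vertex of degree two. The *double* of a tree $T$ consists of $T$, a disjoint copy $T'$, and an edge $vv'$ joining each leaf $v$ of $T$ to its copy $v'$. In [8] this construction is called *isomorphic leaf matching*.

**Theorem.**

1. *Every minimal bipartite matching covered graph satisfies $|V_2|\ge 2(m-n+2)$.*
2. *A graph is a minimal bipartite matching covered graph with $|V_2|=2(m-n+2)$ if and only if it is the double of a Halin tree.*

### Previous work

Part 1 follows from the work of Lovász and Plummer [6, 7]. Part 2 is the Main Theorem of Mallik, Diwan and Kothari [8], and theirs is the only proof of it that I know. It occupies Sections 2–6 of [8] and has four stages.

- It starts from Hetyei's ear decomposition theorem and the results of Lovász and Plummer on adjacent degree-two vertices in ears and conformal cycles.
- By rerouting ears in several configurations, it shows that in an extremal graph every edge between vertices of degree at least three lies in a "balanced 2-cut".
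- It shows that decomposing along such a cut preserves being matching covered, minimal and extremal.
- It settles a base case, and then glues trees and isomorphisms together by induction.

### What is new

The statement is known; the contribution here is the proof. It uses none of the four stages above, and it proves part 1 rather than assuming it. The new ingredient is the projection lemma (Lemma 2). This shows that a connected subgraph without vertices of degree two is a tree on at most $n/2$ vertices, which gives the bound. When the bound is attained, the projection itself is the required isomorphism.

The other ingredients are known, and are proved below for completeness.

- The description of non-removable edges in Section 3 is standard, and Lemma 1 is essentially a lemma of Lovász and Vempala; see [4, Proposition 2.4 and Lemma 2.5].
- Sets of this kind were used to prove that certain subgraphs are forests by Lou [5] and by He, Lu and Zhang [3, Lemma 3.3]. He [2] uses them to bound the size of minimal $k$-extendable bipartite graphs.
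- Orienting the edges of a tree towards a sink is a familiar device from the theory of tree-decompositions.
- The contraction in Section 4 is the standard *bicontraction*. It is used in [8, Section 7.3] for a different extremal class.

## 2. Standard facts

Let $N(S)$ denote the set of neighbours of a vertex set $S$. In a bipartite graph with colour classes $A$ and $B$, put
$$\sigma(X)=|X\cap B|-|X\cap A|,$$
and call $X$ *balanced* if $\sigma(X)=0$. We use Hall's theorem in the following well-known form (see [7, Theorem 4.1.1]).

**(H)** *A bipartite graph $G$ with $|A|=|B|\ge 2$ is matching covered if and only if $|N(S)|>|S|$ for every nonempty proper subset $S$ of $A$.*

Indeed, if the condition holds, Hall's theorem gives a perfect matching of $G-a-b$ for every edge $ab$. Every component is then balanced, so the condition also forces $G$ to be connected. Conversely, let $G$ be matching covered and let $\emptyset\ne S\subseteq A$ satisfy $|N(S)|\le|S|$. Every perfect matching matches $S$ onto $N(S)$. Hence no edge leaves $S\cup N(S)$, and $S=A$.

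A matching covered graph has no bridge. By parity, a bridge would lie in no perfect matching or in all of them, and in the latter case an adjacent edge would lie in none. In particular, all degrees are at least two. A minimal matching covered graph is simple, since one of two parallel edges could be deleted.

## 3. Projecting onto a subtree

In this section $G$ is a minimal bipartite matching covered graph with colour classes $A$ and $B$.

Let $e=ab$ be an edge with $a\in A$. Applying (H) to $G-e$ and to $G$ gives a set $S\subset A$ with
$$|N_{G-e}(S)|\le |S|<|N_G(S)|.$$
Thus $a\in S$, $b\notin N_{G-e}(S)$ and $|N_{G-e}(S)|=|S|$. Fix one such set $S$ for each edge, and put
$$X_{ba}=S\cup N_{G-e}(S),\qquad X_{ab}=V\setminus X_{ba}.$$
Then $e$ is the only edge between $X_{ba}\cap A$ and $X_{ab}\cap B$. So the following holds for every ordered pair $(v,u)$ of adjacent vertices.

**(S)** *The set $X_{vu}$ is balanced, contains $u$, and has complement $X_{uv}$. The only edge that leaves $X_{vu}$ from a vertex of the same colour as $u$ is $uv$.*

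One may think of $X_{vu}$ as the part of $G$ that lies in the direction of $u$, as seen from $v$.

**Lemma 1.** *Let $u$ and $w$ be distinct neighbours of a vertex $v$ of degree at least three. Then $X_{vu}$ and $X_{vw}$ are disjoint, and no edge joins them.*

*Proof.* By symmetry, assume $v\in B$. Write $X=X_{vu}$ and $Y=X_{vw}$. By (S),
$$N(X\cap A)\subseteq X\cup\{v\},\qquad N(Y\cap A)\subseteq Y\cup\{v\},\tag{1}$$
and also $N(v)\cap X=\{u\}$ and $N(v)\cap Y=\{w\}$.

Let $Z$ be either $X\cap Y$ or $X\cup Y\cup\{v\}$. It follows that $N(Z\cap A)\subseteq Z$. Moreover $Z\cap A\ne A$, since $Z$ misses a third neighbour of $v$. So if $Z$ is nonempty, then $\sigma(Z)\ge1$; this is trivial when $Z\cap A=\emptyset$, and follows from (H) otherwise. But
$$\sigma(X\cap Y)+\sigma(X\cup Y\cup\{v\})=\sigma(X)+\sigma(Y)+1=1 .$$
Hence $X\cap Y=\emptyset$. Every edge has an end in $A$, and $v\notin X\cup Y$, so (1) now shows that no edge joins $X$ to $Y$. ∎

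**Lemma 2 (projection lemma).** *Let $T$ be a connected subgraph of $G$ in which no vertex has degree exactly two, degrees being taken in $T$. Then $T$ is a tree, and there is a map $\pi\colon V\to V(T)$ with the following properties.*

- **(a)** *For each $v\in V(T)$, the fibre $\pi^{-1}(v)$ is balanced and contains $v$. In particular, it has at least two vertices, so $|V(T)|\le n/2$.*
- **(b)** *If $xy\in E(G)$, then $\pi(x)$ and $\pi(y)$ are equal or adjacent in $T$.*
- **(c)** *If $v$ is a leaf of $T$ and $vy\in E(G)\setminus E(T)$, then $\pi(y)=v$.*

*Proof.* For $x\in V$, let $T_x$ be the orientation of $T$ in which
$$v\to u\quad\text{if and only if}\quad x\in X_{vu}.$$
Each edge receives exactly one direction, because $X_{vu}$ and $X_{uv}$ are complementary.

A vertex incident with two edges of $T$ has degree at least three. So by Lemma 1, every out-degree in $T_x$ is at most one, and $T_x$ has exactly $|V(T)|-|E(T)|$ sinks. This number does not depend on $x$. It is positive, because any $x\in V(T)$ is a sink of $T_x$. As $T$ is connected, it is therefore a tree, and every $T_x$ has exactly one sink. Define $\pi(x)$ to be that sink.

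(a) By definition,
$$\pi^{-1}(v)=V\setminus\bigcup_{u\in N_T(v)}X_{vu}.$$
The sets in this union are balanced, are pairwise disjoint, and do not contain $v$. Since $V$ is balanced, (a) follows.

(b) Suppose that the path in $T$ from $\pi(x)$ to $\pi(y)$ has three consecutive vertices $u,v,w$, in this order. Following the arcs from $v$ always leads to the unique sink, so $v\to u$ in $T_x$ and $v\to w$ in $T_y$. That is, $x\in X_{vu}$ and $y\in X_{vw}$. By Lemma 1, $x$ and $y$ are not adjacent.

(c) Let $u$ be the neighbour of $v$ in $T$. Then $\pi^{-1}(v)=X_{uv}$, and by (S) the edge $vy$ does not leave this set. ∎

## 4. Proof of the Theorem

### The bound and the case of equality

Let $G$ be a minimal bipartite matching covered graph. We prove by induction on $n$ that $|V_2|\ge2(m-n+2)$, with equality only if $G$ is the double of a Halin tree. If $n=4$, then $G$ is the $4$-cycle, which attains the bound and is the double of $K_2$. Let $n\ge6$.

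**Case 1: every vertex of $V_2$ has exactly one neighbour in $V_2$.**

The edges with both ends in $V_2$ form a matching $M$ with $|V_2|=2|M|$. In $G-M$, the vertices of $V_2$ have degree one and all other vertices have degree at least three. By Lemma 2, every component of $G-M$ is a Halin tree on at most $n/2$ vertices. So the number $c$ of components is at least two, and $m-|M|=n-c$. Therefore
$$|V_2|=2(m-n+c)\ge 2(m-n+2).$$

Suppose that equality holds. Then $G-M$ consists of two trees $T$ and $T'$, each on exactly $n/2$ vertices. Let $\pi$ be the projection onto $T$. By (a), each fibre $\pi^{-1}(v)$ is a pair $\{v,v'\}$ with $v'\in V(T')$. By (b), the bijection $v'\mapsto v$ takes edges of $T'$ to edges of $T$. The two trees have equally many edges, so this bijection is an isomorphism.

By (c), the edge of $M$ at a leaf $v$ of $T$ is $vv'$. These edges cover all leaves of $T$ and $T'$, so they are all the edges of $M$. Thus $G$ is the double of $T$.

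**Case 2: some $v\in V_2$ has its two neighbours $u,w$ both in $V_2$ or both outside $V_2$.**

We show that the inequality is strict. Contract the path $uvw$ to a single vertex $z$, keeping any parallel edges. The result $G^*$ is connected and bipartite, with $n-2$ vertices and $m-2$ edges. The degree of $z$ is two if $u,w\in V_2$, and at least four otherwise. In both cases $|V_2(G^*)|<|V_2(G)|$.

Deleting the edge at $v$ is a bijection from the perfect matchings of $G$ to those of $G^*$. Hence $G^*$ is matching covered.

To see that $G^*$ is minimal, suppose that $G^*-e$ is matching covered. By the bijection, every edge of $G-e$ other than $vu$ and $vw$ lies in a perfect matching of $G-e$. There is such an edge at each of $u$ and $w$. This is clear if $u,w\notin V_2$; otherwise $z$ has degree two, so $e$ cannot be incident with $z$. A perfect matching through such an edge at $u$ contains $vw$, and one through such an edge at $w$ contains $vu$. Since $G$ has no bridge, $G-e$ is connected. So $G-e$ is matching covered, a contradiction.

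Thus $G^*$ is minimal, and by induction
$$|V_2(G)|>|V_2(G^*)|\ge 2(m-n+2).$$

### Doubles are extremal

Let $G$ be the double of a Halin tree $T$ with $t$ vertices and $\ell$ leaves. Then $G$ is connected, and it is bipartite, since we may colour $T'$ oppositely to $T$. We have $n=2t$ and $m=2(t-1)+\ell$, so
$$|V_2|=2\ell=2(m-n+2).$$

If $T=K_2$, then $G$ is the $4$-cycle, which is minimal matching covered. Assume $T\ne K_2$, and let $e$ be an edge of $T$. Starting with the matching $\{e\}$, go through the vertices of $T$ in order of increasing distance from $e$, and match each non-leaf that is still uncovered to a neighbour farther from $e$. This gives a matching $F$ of $T$ that contains $e$ and covers every non-leaf. If $F'$ is its copy in $T'$, then
$$F\cup F'\cup\{vv' : v\in V(T)\text{ is not covered by }F\}$$
is a perfect matching of $G$ containing $e$ and its copy $e'$. For a given leaf $v$, it contains $vv'$ if we choose $e$ adjacent to the edge of $T$ at $v$. Hence $G$ is matching covered.

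Finally, every edge of $G$ lies in an edge cut of size two: either a pair $\{e,e'\}$ with $e\in E(T)$, or the two edges of $G$ at a leaf of $T$. Deleting any edge therefore leaves a graph that is disconnected or has a bridge. So $G$ is minimal. ∎

## References

1. P. Hall, On representatives of subsets, *J. London Math. Soc.* 10 (1935), 26–30.
2. X. He, The maximum number of edges in minimal $k$-extendable bipartite graphs, arXiv:2611.29504 (2026).
3. X. He, F. Lu and H. Zhang, Adjacent vertices of small degree in minimal matching covered graphs, arXiv:2604.00361 (2026).
4. N. Kothari, Generating near-bipartite bricks, arXiv:1611.07899 (2016).
5. D. Lou, On the structure of minimally $n$-extendable bipartite graphs, *Discrete Math.* 202 (1999), 173–181.
6. L. Lovász and M. D. Plummer, On minimal elementary bipartite graphs, *J. Combin. Theory Ser. B* 23 (1977), 127–138.
7. L. Lovász and M. D. Plummer, *Matching Theory*, Annals of Discrete Mathematics 29, North-Holland, 1986.
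8. A. K. Mallik, A. A. Diwan and N. Kothari, Extremal minimal bipartite matching covered graphs, *J. Comb.* 17 (2026), 559–606; arXiv:2404.06445. Section numbers refer to the arXiv version.
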